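\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}

\title{\bf On the Joint Source-Channel Coding Exponent for Gaussian
Systems: Exact Determination Below the Critical Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the excess distortion exponent $E_J$ for joint source-channel
coding (JSCC) of a memoryless Gaussian source over a Gaussian channel
with a given expected energy per source symbol. For unlimited bandwidth
we determine $E_J$ at every energy and every distortion level:
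$E_J=\max\{E_r,E_u\}$, where $E_r$ is the random-coding exponent and
$E_u$ is the exponent of uncoded transmission. For each energy, the same
formula holds at every distortion level for all sufficiently large finite
bandwidths. At low rates, uncoded transmission is optimal for every
bandwidth expansion. When the energy of each codeword is constrained
instead, we show that the lower bound of Zhong, Alajaji and Campbell is
the true exponent at all distortion levels, again for unlimited or
sufficiently large bandwidth. The proofs rest on a new converse, which
forces the decoder to reproduce two source words at once while their
correlation is lowered continuously.
\end{abstract}

\section{Introduction}

The benefit of joint source-channel coding (JSCC) over separate, or
tandem, coding can be measured by the exponential rate $E_J$ at which the
probability of failure decays. Csisz\'ar bounded $E_J$ by combining the
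source exponent with the random-coding and sphere-packing exponents of the
channel, first for lossless transmission \cite{Cs80} and then for
transmission with a distortion threshold \cite{Cs82}. Zhong, Alajaji and
Campbell \cite{ZAC06} put these bounds in computable form, found when they
coincide, and used them to compare joint and tandem coding. They later
obtained the corresponding bounds for a Gaussian source and a Gaussian
channel \cite{ZAC09}.

These bounds determine $E_J$ only when the relevant rate is at least the
critical rate of the channel. Below that rate there are two obstacles.
First, the reliability function of a band-limited channel is itself
unknown at low rates. Second, a lossy code need not decode any message, so
even a known channel reliability function does not settle the matter.
Indeed, when the source and channel are matched and have equal bandwidth
\cite{GRV,Goblick}, uncoded transmission can reach the sphere-packing
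bound below the critical rate; see Kochman and Wornell \cite{KW}. With
bandwidth expansion, uncoded transmission does not even reach the Shannon
limit, and the competing schemes include all hybrid and nonlinear analog
mappings. Second-order results are available in this setting
\cite{KPV,KV}, but to our knowledge the exponent has not been determined
below the critical rate, even for unlimited bandwidth.

We solve this problem for Gaussian systems of large bandwidth. Let $E_r$
be the exponent of quantization followed by random channel coding, and let
$E_u$ be the exponent of uncoded transmission. Under an expected energy
constraint we prove that
\[
E_J=\max\{E_r,E_u\}
\]
at all distortion levels, if the bandwidth is unlimited or exceeds a
finite threshold that depends on the energy. No hybrid scheme improves on
the better of the two elementary ones. The unknown part of the channel
reliability function does not enter, because uncoded transmission takes
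over before that part is reached. For \emph{every} bandwidth expansion we
obtain $E_J=E_u$ on an interval of low rates, so that additional bandwidth
is useless there. Under the per-codeword constraint of \cite{ZAC09}, the
same converse shows that the lower bound of that paper is exact at all
distortion levels when the bandwidth is large.

The converse works as follows. Draw two source words with correlation $q$,
and give the decoder the midpoint of their codewords plus noise. For
either word this is an atypical channel output. Its exponential cost is
the energy of the displacement, less the information that the output
carries about the other word. If the cost is below the exponent of the
code, the decoder must reproduce both words. This forces the information
to be large, which in turn makes the cost small. For an exponent above
$E_u$, these two implications sustain each other as $q$ decreases, until
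the words are too far apart to share a reproduction. A second argument of
the same kind starts the process at $q=0$ whenever the exponent exceeds
$E_r$.

Several ingredients are classical. Testing a decoder halfway between two
codewords goes back to \cite{Sh59,SGB}. For finite bandwidth we find many
close pairs of codewords by a moment inequality of Sidel'nikov's type
\cite{Sid}. Bounds on the distance distribution were used in a similar way
for channel coding in \cite{ABL,BM,Bur}, and the last two papers show that
random coding can be optimal below the critical rate. Spectral
obstructions to source-channel maps appear in the adversarial setting in
\cite{Pol}. The new element is the continuation argument described above.

Section~\ref{sec:def} fixes the model and notation. Section~\ref{sec:main}
states the main theorem, proves its direct part and compares it with
tandem coding. Section~\ref{sec:conv} proves the converse, with three
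auxiliary lemmas deferred to the appendices. Section~\ref{sec:peak} treats
the per-codeword constraint, and Section~\ref{sec:concl} concludes.

\section{Definitions and System Description}\label{sec:def}

\subsection{System}

The source word $S$ has law $P=N(0,\Id_k)$. The channel maps
$X\in\mathbb{R}^n$ to $X+Z$, where $Z\sim N(0,\Id_n)$; we write $W$ for
the density of $Z$. The bandwidth ratio is $b\in[1,\infty]$. If
$b<\infty$ then $n=\lceil bk\rceil$, and if $b=\infty$ any finite $n$ is
allowed. The transmission rate of \cite{ZAC06} is $t=1/b$. Logarithms are
natural, and all rates and exponents are per source symbol.

A code is a pair of measurable maps $f:\mathbb{R}^k\to\mathbb{R}^n$ and
$\varphi:\mathbb{R}^n\to\mathbb{R}^k$. Except in Section~\ref{sec:peak},
the energy constraint is
\begin{equation}\label{energy}
\Ex\|f(S)\|^2\le kA,\qquad A>0.
\end{equation}
Fix a distortion threshold $\Delta\in(0,1)$ and put
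$R=R(\Delta)=\frac12\ln(1/\Delta)$. We say that an output $y$
\emph{serves} $s$ if $\|s-\varphi(y)\|^2\le k\Delta$. Let $p_e(s)$ be the
probability that $f(s)+Z$ does not serve $s$.

\begin{definition}
The JSCC exponent $E_J=E_J(A,b,\Delta)$ is the supremum of
$\liminf_{k\to\infty}-\frac1k\ln\Ex\,p_e(S)$ over all sequences of codes
satisfying \eqref{energy}.
\end{definition}

\subsection{Error Exponents}

Let $F(x)=\frac12(x-1-\ln x)$. For $b<\infty$, Shannon's sphere-packing
exponent is
\[
E_{sp}(R)=\min\Big\{\frac A2(1-\gamma)^2+bF(\omega):\ \gamma\ge0,\
\omega>0,\ \frac b2\ln\Big(1+\frac{\gamma^2A}{b\omega}\Big)\le R\Big\}.
\]
Let $\chi_0\in(0,1)$ solve $\chi_0/(1-\chi_0^2)=A/(4b)$, and set
\[
\mu=\frac{A\chi_0}4,\quad \beta_0=-\frac b2\ln(1-\chi_0^2),\quad
E_0=\frac A4-\mu+\beta_0,\quad R_{cr}=-\frac b2\ln(1-\chi_0).
\]
For $b=\infty$ we use the limiting values
\[
\chi_0=\mu=\beta_0=0,\quad E_0=\frac A4,\quad R_{cr}=\frac A8,\quad
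E_{sp}(R)=\big(\sqrt{A/2}-\sqrt R\big)_+^2.
\]
The random-coding exponent is the continuous function
\[
E_r(R)=\begin{cases}E_0-R,&R\le R_{cr},\\ E_{sp}(R),&R\ge R_{cr}.\end{cases}
\]
There are channel codes with $e^{kR}$ codewords, each of energy at most
$kA$, whose maximal error probability is at most $e^{-k(E_r(R)-o(1))}$
\cite{Gal,Sh59}.

For $-1<q\le1$ define
\begin{equation}\label{J}
J(q)=\begin{cases}
\dfrac12\ln\dfrac{\Delta(1+q)}{2\Delta-1+q},&q>1-2\Delta,\\[2mm]
\infty,&q\le1-2\Delta.\end{cases}
\end{equation}
This is a continuous function with values in $[0,\infty]$. The
\emph{uncoded exponent} is
\begin{equation}\label{Eu}
E_u=\max_{1-2\Delta<q\le1}\Big[\frac A4(1-q)-J(q)\Big].
\end{equation}
It does not depend on $b$. It vanishes for $\Delta\le1/(1+A)$. Otherwise,
differentiation in $v=(1+q)/2$ gives the parametric form
\[
1-\Delta=\frac{Av^2}{1+Av},\qquad
E_u=\frac A2(1-v)-\frac12\ln\big(1+Av(1-v)\big),\qquad 0<v<1.
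\]

\subsection{Two Distortion Levels}

Let $\Delta_u=\Delta_u(A)$ be the least number such that, for all
thresholds $\Delta\ge\Delta_u$, $E_u$ is at least the value of $E_r(R)$
for $b=\infty$. That value never exceeds $A/4$, while $E_u\to A/2$ as
$\Delta\to1$. Hence $\Delta_u<1$.

Next put
\[
\delta=\frac A4-E_0\ge0,\qquad
\beta_*=\beta_0+\mu\ln\frac1{\chi_0},\qquad
q_*=\sqrt{1-e^{-2\beta_*}},
\]
with $\beta_*=0$ if $b=\infty$. Let $\Delta_d=\Delta_d(A,b)$ be the
smaller root of the quadratic
\[
(1+q_*)x^2-e^{2\delta}(2x-1+q_*).
\]
This quadratic is positive at $x=0$ and nonpositive at $x=1-q_*$.
Comparing it with \eqref{J}, we see that
\begin{equation}\label{cond}
\Delta<\Delta_d\quad\Longrightarrow\quad
q_*<1-\Delta\ \text{ and }\ J(q_*)\ge R+\delta.
\end{equation}
For $b=\infty$ the quadratic is $(x-1)^2$, so $\Delta_d=1$. For fixed $A$
we have $\delta=O(1/b)$ and $\beta_*=O((\ln b)/b)$, so $\Delta_d\to1$ as
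$b\to\infty$.

\subsection{Standard Tools}

We use the following facts.
\begin{enumerate}
\item[(F1)] \emph{Concentration} \cite{BLM}. An $L$-Lipschitz function of
a standard Gaussian vector deviates from its mean by more than $x$ with
probability at most $2e^{-x^2/2L^2}$.
\item[(F2)] \emph{Entropy power inequality} \cite{CT}. For independent
$V,V'\in\mathbb{R}^n$ with finite variances and differential entropies,
$e^{2h(V+V')/n}\ge e^{2h(V)/n}+e^{2h(V')/n}$.
\item[(F3)] \emph{Reverse hypercontractivity} \cite{Bor,MORSS}. If $G$
and $S$ are jointly Gaussian, each has law $P$, and their
cross-covariance is $r\Id_k$ with $0\le r<1$, then
$\Pr\{G\in\mathcal A,S\in\B\}\ge(P(\mathcal A)P(\B))^{1/(1-r)}$.
\item[(F4)] \emph{Compactness}. If $\theta_k$ are random elements of a
fixed compact metric space, then along a subsequence there are events of
probability at least $1/k$ on which $\theta_k$ tends uniformly to a
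constant. To see this, take a weak limit of the laws, a point of its
support, and slowly shrinking balls about that point.
\end{enumerate}
A sequence of sets is \emph{large} if their measures are at least
$e^{-o(k)}$. It is \emph{negligible} if their measures are eventually at
most $e^{-ck}$ for some $c>0$. Finitely many negligible sets cannot cover
a large one.

\section{The JSCC Exponent}\label{sec:main}

\subsection{An Exact Formula}

\begin{theorem}\label{main}
Let $A>0$ and $0<\Delta<1$. The formula
\begin{equation}\label{formula}
E_J(A,b,\Delta)=\max\{E_r(R),\,E_u\}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $b=\infty$;
\item[(b)] $1\le b<\infty$ and $\Delta\ge\Delta_u(A)$, in which case
$E_J=E_u$;
\item[(c)] $1\le b<\infty$, and $\Delta<\Delta_d(A,b)$ or $R\ge R_{cr}$.
\end{enumerate}
In particular, for every $A$ there is a finite $b_0(A)$ such that
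\eqref{formula} holds for all $\Delta\in(0,1)$ whenever $b\ge b_0(A)$.
\end{theorem}

We state the converse in a form that also covers other constraints. A
sequence of codes, defined for infinitely many $k$, is called
\emph{$E$-reliable} if there are sets $\B=\B_k$, large under $P$, such
that every $s\in\B$ satisfies
\begin{equation}\label{reliable}
\big|\|s\|^2-k\big|\le k^{2/3},\qquad \|f(s)\|^2\le kA+1,\qquad
p_e(s)\le e^{-kE}.
\end{equation}

\begin{proposition}\label{conv}
Suppose that an $E$-reliable sequence exists. Then:
\begin{enumerate}
\item[(a)] $E\le E_{sp}(R)$.
\item[(b)] If $R\le R_{cr}$ and $\Delta<\Delta_d$, then
\begin{equation}\label{convb}
E\le\max\Big\{E_0-R,\ \sup_{1-2\Delta<q\le0}\Big[\frac A4(1-q)-J(q)\Big]\Big\}.
\end{equation}
The second term is absent if $\Delta\le1/2$.
\end{enumerate}
\end{proposition}

The proposition is proved in Section~\ref{sec:conv}.

\begin{proof}[Proof of Theorem \ref{main}]
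\emph{Direct part on the sphere.} First suppose that $\|s\|^2=k$. This
sphere can be covered by $e^{k(R+o(1))}$ balls of radius $\sqrt{k\Delta}$
\cite{Wyner}. Sending the index of a ball with a channel code gives the
exponent $E_r(R)$.

Alternatively, send $x=\sqrt A\,s$ in the first $k$ channel uses. If $y$
is received there, output $\sqrt{k(1-\Delta)}\,y/\|y\|$. This serves $s$
whenever the angle between $x$ and $y$ is at most $\arcsin\sqrt\Delta$.
For every $\alpha>0$, that cone contains the ball with center $\alpha x$
and radius $\alpha\sqrt{\Delta}\,\|x\|$. For $0\le\theta<1$, the Chernoff
bound therefore gives
\[
p_e(s)\le\Pr\big\{\|Z-(\alpha-1)x\|^2>\alpha^2\Delta kA\big\}
\le(1-\theta)^{-k/2}
\exp\Big(\frac{\theta kA}2\Big[\frac{(\alpha-1)^2}{1-\theta}-\alpha^2\Delta\Big]\Big),
\]
where $Z$ is $k$-dimensional. Given $q\in(1-2\Delta,1]$, take
$v=(1+q)/2$, $\alpha=v/(1-\Delta)$ and $\theta=(1-v)/(\alpha\Delta)$. Then
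$1-\theta=e^{-2J(q)}$ and $\theta/(1-\theta)=(1-v)/(\alpha-1)$. The bound
becomes $\exp(-k[\frac A4(1-q)-J(q)])$, so $E_u$ is attained.

\emph{Direct part for the Gaussian source.} Design the better of these
two schemes for $A'<A$ and $\Delta'<\Delta$. If $s$ is within
$\sqrt k(\sqrt\Delta-\sqrt{\Delta'})$ of the sphere, apply the scheme to
the radial projection of $s$. Otherwise send $k(\|s\|+\sqrt k)s/\|s\|$ in
the first $k$ channel uses. The second case has exponentially small
probability and adds $o(1)$ to the expected energy.

Let $y$ denote the first $k$ outputs. If $\|y\|\ge k^{3/2}/2$, the decoder
outputs $y/k-\sqrt k\,y/\|y\|$; otherwise it uses the decoder of the
scheme. The noise in these $k$ coordinates has norm at most $k$, except
with probability $e^{-\Omega(k^2)}$. On that event the two cases are
distinguished correctly for large $k$, and in the second case the error
has norm at most $3$. Letting $A'\uparrow A$ and $\Delta'\uparrow\Delta$
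proves $E_J\ge\max\{E_r(R),E_u\}$ for every $b\ge1$.

\emph{Converse part.} Suppose that $\Ex\,p_e(S)\le e^{-kE'}$ for
infinitely many $k$, and let $E<E'$. By Markov's inequality, the second
condition in \eqref{reliable} holds with probability at least $1/(kA+1)$.
The other two fail with probability $o(1/k)$. So the sequence is
$E$-reliable, and Proposition~\ref{conv} gives (a) and (c). If
$\Delta\ge\Delta_u$, then (a) gives
$E_J(A,b,\Delta)\le E_J(A,\infty,\Delta)=E_u$, which proves (b). Finally,
$\Delta_d\ge\Delta_u$ for all large $b$, and then (b) and (c) cover every
$\Delta$.
\end{proof}

\begin{remark}\label{sphere}
Theorem~\ref{main} also holds for a source that is uniform on the sphere
$\|s\|^2=k$, under the constraint $\|f(s)\|^2\le kA$ on every codeword.
The direct part was proved above. For the converse, precede the encoder by
radial projection. A sequence with exponent greater than $E$ then becomes
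$E$-reliable at every threshold greater than $\Delta$, and $E_{sp}$, $E_r$
and $E_u$ are continuous in $\Delta$. Thus the optimality of uncoded
transmission does not depend on spending high energy on rare source words.
\end{remark}

\subsection{When Does JSCC Outperform Tandem Coding?}

Consider the source of Remark~\ref{sphere} with $b=\infty$. A tandem
system that counts each channel decoding error as a failure has exponent
$E_T=E_r(R)$, since $E_r$ is the reliability function of this channel
\cite{Gal}. Hence $E_J>E_T$ exactly when $E_u>E_r(R)$. For $R\le A/8$ we
have $2E_r(R)-E_{sp}(R)=\sqrt{2AR}-3R\ge0$, so
\[
E_T\le E_J\le2E_T,\qquad\text{and}\qquad E_J/E_T\to2\ \text{ as }\ \Delta\to1.
\]
The same factor of two appears for lossless coding in \cite{ZAC06}. There
the gain comes from the nonuniformity of the source, whereas here the
source is uniform and the gain comes from analog transmission.

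\begin{example}
Let $A=4$. Numerically, $\Delta_u\approx0.751$. For $b=\infty$ the
classical bounds agree only when $\Delta\le e^{-1}$. The table shows some
values beyond that point.
\begin{center}
\begin{tabular}{c|ccccc}
$\Delta$&0.5&0.7&0.8&0.9&0.99\\ \hline
$E_r$&0.653&0.822&0.888&0.947&0.995\\
$E_u$&0.322&0.730&0.988&1.310&1.795\\
$E_{sp}$&0.681&0.984&1.167&1.403&1.805\\ \hline
$E_J$&0.653&0.822&0.988&1.310&1.795
\end{tabular}
\end{center}
The last three values of $E_J$ hold for every $b\ge1$. For $b=1000$ one
finds $\Delta_d\approx0.781>\Delta_u$, so the exponent of that
band-limited system is determined for all $\Delta$. We have not tried to
minimize $b_0(A)$.
\end{example}

\section{The Upper Bound}\label{sec:conv}

Fix an $E$-reliable sequence with its sets $\B$. We pass to subsequences
without changing notation, and we write $X_i=f(S_i)$.

\subsection{Volume Estimates}

On $\B$ the source density is at most $(2\pi e)^{-k/2}e^{o(k)}$. Hence
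every ball $D$ of radius $\sqrt{kx}$ satisfies
\begin{equation}\label{ball}
P(\B\cap D)\le x^{k/2}e^{o(k)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{conv}(a)]
This is the usual sphere-packing argument. Let $b<\infty$, and let
$(\gamma,\omega)$ satisfy the constraint in the definition of $E_{sp}(R)$
strictly. Put $Q=N(0,(\omega+\gamma^2A/b)\Id_n)$, and let $D_s$ be the set
of outputs that serve $s$. By \eqref{ball},
$\int_\B Q(D_s)P(ds)\le e^{-k(R-o(1))}$. Since $\B$ is large, some
$s\in\B$ has $Q(D_s)\le e^{-k(R-o(1))}$.

Let $V=N(\gamma f(s),\omega\Id_n)$. Under $V$, the log-likelihood ratios
of $V$ against $Q$ and against $N(f(s),\Id_n)$ have variance $O(k)$. Up to
$o(k)$, their means are at most $\frac{kb}2\ln(1+\gamma^2A/(b\omega))$ and
$k[\frac A2(1-\gamma)^2+bF(\omega)]$, respectively. The first estimate
gives $V(D_s)\to0$. The second then gives
$-\frac1k\ln p_e(s)\le\frac A2(1-\gamma)^2+bF(\omega)+o(1)$. For
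$b=\infty$, use $\omega=1$, $Q=N(0,\Id_n)$ and $\gamma^2A/2<R$.
\end{proof}

Put $K(q)=-\frac12\ln(1-q^2)$ and $U(q)=J(q)+K(q)$. Note that
$K(q_*)=\beta_*$. Define
\[
\mathcal L_q(s_1,y)=\big\{s\in\B:\ y\text{ serves both $s_1$ and $s$, and }
\|s-s_1\|^2\ge2k(1-q)\big\}.
\]

\begin{lemma}\label{lens}
If $-1<q\le1-\Delta$, then $P(\mathcal L_q(s_1,y))\le e^{-k(U(q)-o(1))}$,
uniformly in $s_1$ and $y$.
\end{lemma}

\begin{proof}
Define $r\ge0$ by $1-q=\Delta(1+r)$. For $s\in\mathcal L_q(s_1,y)$, put
$u=s-\varphi(y)$ and $u_1=s_1-\varphi(y)$. Then
\[
\|u+ru_1\|^2=(1+r)\|u\|^2+r(1+r)\|u_1\|^2-r\|u-u_1\|^2\le k\Delta(1-r^2).
\]
If $q\le1-2\Delta$, then $r\ge1$ and the set is null. Otherwise
$\Delta(1-r^2)=e^{-2U(q)}$, and \eqref{ball} applies.
\end{proof}

\subsection{A Test with Two Source Words}

Let $\pi$ be a measure on $\B$ and $\nu(\cdot|s_1)$ a kernel on $\B$, each
of total mass at most one. Give $(S_1,S_2,Z)$ the measure
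$\pi(ds_1)\nu(ds_2|s_1)W(z)\,dz$. For $\gamma\in[0,1]$ let
\[
Y_\gamma=(1-\gamma)X_1+\gamma X_2+Z.
\]
With respect to $\pi(ds_1)\,dy$, the pair $(S_1,Y_\gamma)$ has density
\[
p(y|s_1)=\int W\big(y-(1-\gamma)f(s_1)-\gamma f(s)\big)\,\nu(ds|s_1).
\]
The normalized information density between $S_2$ and $Y_\gamma$, given
$S_1$, is
\begin{equation}\label{dens}
\imath_\gamma=\frac1k\ln\frac{W(Z)}{p(Y_\gamma|S_1)}
=-\frac1k\ln\int e^{\gamma\langle Z,f(s)-X_2\rangle-\frac{\gamma^2}2\|f(s)-X_2\|^2}\,\nu(ds|S_1).
\end{equation}

\begin{lemma}\label{test}
\begin{enumerate}
\item[(i)] If $\gamma^2a-x<E$, then the event
\[
\big\{Y_\gamma\text{ does not serve }S_1,\ \ \|X_1-X_2\|^2\le2ka,\ \
\imath_\gamma\ge x\big\}
\]
is negligible.
\item[(ii)] Let the sets $\G(s_1,y)$ satisfy
$\nu(\G(s_1,y)|s_1)\le e^{-k(x'-o(1))}$ uniformly. If $x<x'$, then the
event $\{S_2\in\G(S_1,Y_\gamma),\ \imath_\gamma\le x\}$ is negligible.
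\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\epsilon>0$ with $\gamma^2a-x+2\epsilon\le E$. We have
\[
\ln\frac{p(Y_\gamma|S_1)}{W(Y_\gamma-X_1)}
=\frac{\gamma^2}2\|X_1-X_2\|^2+\gamma\langle Z,X_2-X_1\rangle-k\imath_\gamma.
\]
The middle term exceeds $k\epsilon$ only on a negligible set. On the rest
of the event, $p(Y_\gamma|S_1)\le e^{k(E-\epsilon)}W(Y_\gamma-X_1)$. That
part has measure at most
$e^{k(E-\epsilon)}\int p_e\,d\pi\le e^{-k\epsilon}$.

(ii) On the event, $W(Z)\le e^{kx}p(Y_\gamma|S_1)$. Its measure is
therefore at most
\[
e^{kx}\iint\nu(\G(s_1,y)|s_1)\,p(y|s_1)\,dy\,\pi(ds_1)\le e^{-k(x'-x-o(1))}.
\qedhere
\]
\end{proof}

\subsection{The Information Profile of a Code}

Let $q_-=\min\{0,1-2\Delta\}>-1$. For $q\in[q_-,0]$ put
$\tau=q/\sqrt{1-q^2}$ and $g_q(s)=(\tau s,\frac12f(s))$. For $s\in\B$ and
$\xi\in\mathbb{R}^{k+n}$ define
\[
\ell_q(s,\xi)=-\frac1k\ln\int_\B
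e^{\langle\xi,\,g_q(s')-g_q(s)\rangle-\frac12\|g_q(s')-g_q(s)\|^2}\,P(ds').
\]
Let $\bar\ell_q(s)$ be its mean when $\xi=(N,Z)$ is standard Gaussian,
with $N\in\mathbb{R}^k$. By \eqref{reliable}, $\B$ and $g_q(\B)$ have
diameter $O(\sqrt k)$. This has three consequences, uniformly in $s$, $q$
and $n$.
\begin{itemize}
\item The function $k\ell_q(s,\cdot)$ is $O(\sqrt k)$-Lipschitz. By (F1),
$\{|\ell_q(s,\xi)-\bar\ell_q(s)|>\epsilon\}$ is negligible for every
$\epsilon>0$.
\item The number $k\bar\ell_q(s)$ is the divergence of $N(g_q(s),\Id)$
from a measure of mass at most one, so it is nonnegative. By Jensen's
inequality it is at most $-\ln P(\B)+O(k)=O(k)$.
\item The $\tau$-derivative of the exponent in the integral is
$O(\sqrt k\,\|N\|+k)$. So $q\mapsto\bar\ell_q(s)$ has Lipschitz constant
$O(1)$.
\end{itemize}
By the Arzel\`a--Ascoli theorem, the functions $q\mapsto\bar\ell_q(s)$ lie
in a fixed compact subset of $C[q_-,0]$. By (F4), there are large sets
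$\B'\subset\B$ and a finite continuous function $j$ on $[q_-,0]$ such that
\begin{equation}\label{profile}
\bar\ell_q(s)\to j(q)+K(q)\qquad\text{uniformly in $s\in\B'$ and $q\in[q_-,0]$}.
\end{equation}
The quantity $j(q)$ measures the information that $\frac12X_2+Z$ carries
about $S_2$ when a word $S_1$ with correlation $q$ to $S_2$ is known. It
obeys two constraints.

\begin{lemma}[Propagation]\label{prop}
If $q\in[q_-,0]$ and $\frac A4(1-q)-j(q)<E$, then $j(q)\ge J(q)$.
\end{lemma}

\begin{lemma}[Starting point]\label{start}
If $R\le R_{cr}$, $q_*<1-\Delta$ and $E>E_0-R$, then $j(0)\ge J(q_*)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{conv}(b)]
Suppose that $E$ exceeds the right side of \eqref{convb}. Consider the
following subsets of $[q_-,0]$:
\[
\mathcal O=\Big\{q:\ \frac A4(1-q)-j(q)<E\Big\},\qquad
\mathcal C=\{q:\ j(q)\ge J(q)\}.
\]
The first is relatively open and the second is closed. Lemma~\ref{prop}
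gives $\mathcal O\subset\mathcal C$, and our assumption on $E$ gives
$\mathcal C\subset\mathcal O$. By Lemma~\ref{start} and \eqref{cond},
\[
\frac A4-j(0)\le\frac A4-R-\delta=E_0-R<E,
\]
so $0\in\mathcal O$. By connectedness, $\mathcal C=[q_-,0]$. But
$J(q_-)=\infty$ while $j(q_-)$ is finite, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{prop}}

Let $P_q$ be the Gaussian law of a pair with marginals $P$ and
cross-covariance $q\Id_k$. The next lemma, proved in
Appendix~\ref{appA}, says that no encoder can separate almost all
negatively correlated pairs better than a linear one does.

\begin{lemma}\label{neg}
For $-1<q\le0$ and $\epsilon>0$, the event
\[
\mathcal H=\big\{S_1,S_2\in\B',\ \ \|X_1-X_2\|^2\le2k\big(A(1-q)+\epsilon\big)\big\}
\]
is large under $P_q$.
\end{lemma}

Choose $0<\epsilon<1-\Delta$ with $\frac A4(1-q)-j(q)+3\epsilon<E$. Apply
the test with $\gamma=1/2$, taking $\pi$ and $\nu(\cdot|s_1)$ to be the
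restrictions to $\B$ of $P$ and $P_q(\cdot|s_1)$. The measure of
$(S_1,S_2)$ is then the restriction of $P_q$ to $\B^2$. Let
$\rho=dP_q/d(P\times P)$. Outside a negligible set,
\begin{equation}\label{typ}
\Big|\frac1k\ln\rho(S_1,S_2)-K(q)\Big|\le\epsilon,\qquad
\|S_1-S_2\|^2\ge2k(1-q-\epsilon).
\end{equation}

Write $S_1=qS_2+\sqrt{1-q^2}\,N$. Under $P_q$, the vector $N$ is standard
Gaussian and independent of $S_2$. Moreover,
\[
\frac{\rho(S_1,s)}{\rho(S_1,S_2)}
=\exp\Big(\tau\langle N,s-S_2\rangle-\frac{\tau^2}2\|s-S_2\|^2\Big).
\]
Substituting this in \eqref{dens} gives
\[
\imath_{1/2}=\ell_q\big(S_2,(N,Z)\big)-\frac1k\ln\rho(S_1,S_2).
\]
By concentration, \eqref{profile} and \eqref{typ}, we have
$|\imath_{1/2}-j(q)|\le2\epsilon$ on $\mathcal H$ outside a negligible
set. Lemma~\ref{test}(i) now shows that $Y_{1/2}$ serves $S_1$ on
$\mathcal H$ outside a negligible set. The measure, the event $\mathcal H$
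and the output $Y_{1/2}$ are symmetric in the two words, so the same holds
for $S_2$.

Thus, on a large set, $\imath_{1/2}\le j(q)+2\epsilon$ and
$S_2\in\G(S_1,Y_{1/2})$, where
\[
\G(s_1,y)=\big\{s\in\mathcal L_{q+\epsilon}(s_1,y):\
\rho(s_1,s)\le e^{k(K(q)+\epsilon)}\big\}.
\]
By Lemma~\ref{lens}, this set has $\nu(\cdot|s_1)$-measure at most
$e^{-k(U(q+\epsilon)-K(q)-\epsilon-o(1))}$. Lemma~\ref{test}(ii) forces
\[
j(q)+2\epsilon\ge U(q+\epsilon)-K(q)-\epsilon.
\]
Letting $\epsilon\downarrow0$ gives $j(q)\ge J(q)$. \qed

\subsection{Proof of Lemma \ref{start}}

We take many pairs of close codewords and move the test point from one
codeword to the midpoint in small steps. For $r\in[0,1]$ and $x\ge0$ put
\[
\psi(r,x)=\frac b2\ln\big(1-r+re^{2x/b}\big),
\]
with $\psi(r,x)=rx$ if $b=\infty$. This function is nondecreasing in each
argument and convex in $x$. The next two lemmas are proved in
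Appendices~\ref{appB} and~\ref{appC}.

\begin{lemma}\label{close}
There are $\chi\in[\chi_0,1]$ and $\beta\in[0,\beta_*]$ with
$\frac A4(1-\chi)+\beta\le E_0$ for which the following holds along a
subsequence. There are symmetric sets $\F\subset\B'\times\B'$ with
$(P\times P)(\F)\ge e^{-k(\beta+o(1))}$, on which
$\|X_1-X_2\|^2\le2kA(1-\chi)+o(k)$. If $b=\infty$, then $\chi=\beta=0$.
\end{lemma}

\begin{lemma}\label{calc}
Let $\chi,\beta$ be as in Lemma~\ref{close}, let $a=A(1-\chi)$, and
suppose that $\beta\le R\le R_{cr}$. Then
\[
\gamma^2a-\psi\Big(\frac{\gamma^2}{(1-\gamma)^2},\,R-\beta\Big)\le E_0-R
\qquad\text{for }0\le\gamma\le\tfrac12.
\]
\end{lemma}

Our hypothesis gives $e^{-2\beta_*}=1-q_*^2>\Delta$, so
$\beta\le\beta_*<R$ and Lemma~\ref{calc} applies.

Let $T$ be $P\times P$ conditioned on $\F$. In the test, take $\pi$ to be
the marginal of $T$ and $\nu(\cdot|s_1)=P(\cdot|\F_{s_1})$, where
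$\F_{s_1}$ is the section of $\F$ at $s_1$. Since $T$ is symmetric, we may
also run the test with the two words exchanged. This \emph{mirrored} test
has output $Y_{1-\gamma}$ at parameter $\gamma$, and we denote its
information density by $\imath'_\gamma$.

For every small $\epsilon>0$, outside a $T$-negligible set we have
\begin{equation}\label{good}
P(\F_{S_i})\ge e^{-k(\beta+\epsilon)}\quad(i=1,2),\qquad
\|S_1-S_2\|^2\ge2k(1-q_*-\epsilon).
\end{equation}
The first claim follows from Fubini's theorem. If the second fails, then
with $q=q_*+\epsilon$ we have $\|S_2-qS_1\|^2\le k(1-q^2)+o(k)$. By
\eqref{ball}, such pairs have $P\times P$-measure at most
$e^{-k(K(q)-o(1))}$, and $K(q)>\beta_*\ge\beta$.

\medskip\noindent\emph{Step 1: limiting informations.}
Choose an integer $L$ with $E_0-R+A/L<E$, and restrict $\gamma$ to the
multiples of $1/(2L)$ in $[0,1]$. Let $\bar\imath_\gamma$ and
$\bar\imath'_\gamma$ be the means of the two information densities over
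$Z$. As before, they are nonnegative and bounded, and by (F1) the
densities deviate from them by more than any fixed amount only on
negligible sets. By (F4) there is $\F'\subset\F$ with $T(\F')\ge1/k$, on
which these means tend uniformly to constants $\lambda_1(\gamma)$ and
$\lambda_2(\gamma)$. Put $\lambda=\min\{\lambda_1,\lambda_2\}$.

Let $T'=T(\cdot|\F')$. The $T'$-mean of $k\bar\imath_\gamma$ equals
$I_{T'}(S_2;\gamma X_2+Z|S_1)$ plus the conditional divergence between the
laws of $Y_\gamma$ given $S_1$ under $T'$ and under $T$. That divergence
lies between $0$ and $D(T'\|T)\le\ln k$. Hence
\begin{equation}\label{mi}
\lambda_1(\gamma)=\lim\frac1kI_{T'}(S_2;\gamma X_2+Z|S_1),
\end{equation}
and similarly for $\lambda_2$.

We draw two conclusions from \eqref{mi}. First, $k\bar\ell_0(s)$ is the
divergence of $N(\frac12f(s),\Id_n)$ from a fixed measure of mass at most
one. Its mean therefore bounds the mutual information at $\gamma=1/2$ from
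above. Since $S_2\in\B'$, \eqref{profile} gives
\begin{equation}\label{toj}
\lambda_1(1/2)\le j(0).
\end{equation}
Second, let $0<\gamma\le\gamma'$ and $r=(\gamma/\gamma')^2$. The vector
$\gamma X_2+Z$ has the law of $\sqrt r(\gamma'X_2+Z)+\sqrt{1-r}\,Z'$,
where $Z'$ is an independent copy of $Z$. For each value of $S_1$, (F2)
shows that the mutual informations $I_\gamma$ and $I_{\gamma'}$ at the two
amplitudes satisfy
\[
I_\gamma\ge\frac n2\ln\big(1-r+re^{2I_{\gamma'}/n}\big)\ge rI_{\gamma'}.
\]
Averaging over $S_1$ by Jensen's inequality, and doing the same for the
mirrored test, we obtain
\begin{equation}\label{epi}
\lambda(\gamma)\ge\psi\big((\gamma/\gamma')^2,\lambda(\gamma')\big).
\end{equation}

\medskip\noindent\emph{Step 2: success forces information.}
We claim that
\begin{equation}\label{step}
\gamma^2a-\lambda(\gamma)<E\quad\Longrightarrow\quad
\lambda(1-\gamma)\ge R-\beta.
\end{equation}
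Apply Lemma~\ref{test}(i) to the mirrored test. It shows that
$Y_{1-\gamma}$ serves $S_2$ on $\F'$ outside a negligible set. Let
$\G(s_1,y)$ be the set of words in $\B$ served by $y$ if
$P(\F_{s_1})\ge e^{-k(\beta+\epsilon)}$, and let it be empty otherwise. By
\eqref{ball}, its $\nu(\cdot|s_1)$-measure is at most
$e^{-k(R-\beta-\epsilon-o(1))}$. Since $\F'$ is large under $T$,
\eqref{good} and Lemma~\ref{test}(ii) give
$\lambda_1(1-\gamma)\ge R-\beta-\epsilon$. Exchanging the two words gives
the same bound for $\lambda_2$. Letting $\epsilon\downarrow0$ proves
\eqref{step}.

\medskip\noindent\emph{Step 3: moving to the midpoint.}
The premise of \eqref{step} holds at $\gamma=0$, since $E>E_0-R\ge0$.
Suppose that it holds at some $\gamma<1/2$, and let
$\gamma^+=\gamma+1/(2L)$. Then $\gamma^+\le1-\gamma$. By \eqref{step},
\eqref{epi} and Lemma~\ref{calc},
\[
(\gamma^+)^2a-\lambda(\gamma^+)
\le\gamma^2a+\frac AL-\psi\Big(\frac{\gamma^2}{(1-\gamma)^2},R-\beta\Big)
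\le E_0-R+\frac AL<E.
\]
By induction, the premise holds at $\gamma=1/2$.

Lemma~\ref{test}(i), applied to both tests, now shows that $Y_{1/2}$
serves both words on $\F'$ outside a negligible set. Take
$\epsilon<1-\Delta-q_*$. By \eqref{good},
$S_2\in\mathcal L_{q_*+\epsilon}(S_1,Y_{1/2})$ on $\F'$ outside a
negligible set. Repeat the use of Lemma~\ref{test}(ii) in Step 2, with
$\mathcal L_{q_*+\epsilon}(s_1,y)$ in place of the set of served words and
Lemma~\ref{lens} in place of \eqref{ball}. This gives
$\lambda_1(1/2)\ge U(q_*+\epsilon)-\beta-\epsilon$. Letting
$\epsilon\downarrow0$ and using \eqref{toj}, we conclude that
\[
j(0)\ge U(q_*)-\beta_*=J(q_*).
\]
This proves Lemma~\ref{start}. \qed

\section{JSCC Exponent with a Per-Codeword Constraint}\label{sec:peak}

Let $\widetilde E_J$ be the exponent for the Gaussian source when
\eqref{energy} is replaced by $\|f(s)\|^2\le kA$ for all $s$. Source words
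of atypically large norm now matter. Zhong, Alajaji and Campbell
\cite{ZAC09} proved, in our normalization, that
\begin{equation}\label{zac}
\widetilde E_J\ge\min_{\sigma^2\ge1}
\big[F(\sigma^2)+E_r\big(R(\Delta/\sigma^2)\big)\big]
\end{equation}
for finite $b$. The case $b=\infty$ follows by taking a limit. Their upper
bound has $E_{sp}$ in place of $E_r$, and it meets \eqref{zac} when
$R(\Delta/2)\ge R_{cr}$. For $b=\infty$ this covers only
$\Delta\le2e^{-A/4}$.

\begin{theorem}\label{peak}
Equality holds in \eqref{zac} whenever $\Delta<\min\{1,2\Delta_d(A,b)\}$.
In particular, for every $A$ it holds for all $\Delta\in(0,1)$ if
$b=\infty$ or $b$ is sufficiently large.
\end{theorem}

\begin{proof}
Let $\sigma^2$ attain the minimum, and put
$R'=R(\Delta/\sigma^2)=R+\ln\sigma$. Suppose that codes $(f,\varphi)$ have
excess distortion probability at most $e^{-kE'}$. Consider the encoder
$s\mapsto f(\sigma s)$ and the decoder $\varphi/\sigma$, with threshold
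$\Delta/\sigma^2$. On the shell $|\|s\|^2/\sigma^2-k|\le k^{2/3}$, the
density of $N(0,\sigma^2\Id_k)$ with respect to $P$ is
$e^{k(F(\sigma^2)+o(1))}$. By Markov's inequality, the rescaled codes are
$E$-reliable for every $E<E'-F(\sigma^2)$. It remains to show that
$E\le E_r(R')$.

If $R'\ge R_{cr}$, this is Proposition~\ref{conv}(a). Otherwise, near the
minimizer the bracket in \eqref{zac} has derivative $\sigma^2-2$ with
respect to $\ln\sigma$. So $\sigma^2=2$. The new threshold $\Delta/2$ is
below both $1/2$ and $\Delta_d$, and Proposition~\ref{conv}(b) gives
$E\le E_0-R'=E_r(R')$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the JSCC excess distortion exponent of the Gaussian
system at all distortion levels, under both usual energy constraints, when
the bandwidth is unlimited or sufficiently large. Under the expected
energy constraint the optimum is attained by a digital scheme or by
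uncoded transmission, and the latter is optimal at low rates for every
bandwidth expansion.

For moderate $b$, Theorem~\ref{main} does not cover the thresholds in
$[\Delta_d,\Delta_u)$ whose rate is below $R_{cr}$, and we do not claim
that \eqref{formula} holds there. Bandwidth compression and the discrete
systems of \cite{ZAC06} are not treated here.

\appendix

\section{Proof of Lemma \ref{neg}}\label{appA}

Choose $r<1$ so close to $1$ that $q'=q/r^2$ satisfies $q'>-1$ and
$A(1-q')<A(1-q)+\epsilon$. Let $(G_1,G_2)\sim P_{q'}$ and
$S_i=rG_i+\sqrt{1-r^2}\,N_i$, with independent standard Gaussian vectors
$N_i$. Then $(S_1,S_2)\sim P_q$. Put $H(g)=\Pr\{S_1\in\B'|G_1=g\}>0$.

Define a second law $\widetilde P$ as follows. Keep the law of
$(G_1,G_2)$. Given this pair, draw $S_1$ and $S_2$ independently from
their conditional laws, each further conditioned to lie in $\B'$. Let
$m(g)$ be the mean of $X_1$ given $G_1=g$ under $\widetilde P$, and let
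$m=\sum_dm_d$ be its expansion by Hermite degree. Since $(q')^d\ge q'$ for
all $d\ge0$, and $q'\le0$,
\[
\widetilde\Ex\langle X_1,X_2\rangle=\sum_d(q')^d\,\Ex\|m_d(G_1)\|^2
\ge q'\,\Ex\|m(G_1)\|^2\ge q'(kA+1).
\]
Hence $\widetilde\Ex\|X_1-X_2\|^2\le2(1-q')(kA+1)$. By Markov's
inequality, $\widetilde P(\mathcal H)\ge3\theta$ for some constant
$\theta>0$ and all large $k$.

Let $\eta=(\theta P(\B'))^{1/(1-r)}=e^{-o(k)}$ and
$\mathcal A=\{g:H(g)<\eta\}$. By (F3),
$(P(\mathcal A)P(\B'))^{1/(1-r)}\le\eta$, so $P(\mathcal A)\le\theta$.
Therefore
\[
P_q(\mathcal H)=\widetilde\Ex\big[H(G_1)H(G_2)1_{\mathcal H}\big]
\ge\eta^2(3\theta-2\theta)=e^{-o(k)},
\]
as required. \qed

\section{Proof of Lemma \ref{close}}\label{appB}

Append one coordinate to each $f(s)$, $s\in\B'$, to make its squared norm
$kA+1$. Normalize the result to a unit vector $u(s)$ in dimension $d=n+1$.
Let $S_1,S_2$ be independent with law $P(\cdot|\B')$, and put
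$C=\langle u(S_1),u(S_2)\rangle$. Then
$\|X_1-X_2\|^2\le2(kA+1)(1-C)$, and
$\Ex\,C^p=\|\Ex\,u(S_1)^{\otimes p}\|^2\ge0$ for every integer $p\ge0$. We
take $\F=\{C\ge x\}$ for a suitable $x$. Since $\B'$ is large, it suffices
to bound $\Pr\{C\ge x\}$ from below.

If $b=\infty$, take $x=-1/k$. Since $\Ex\,C\ge0$ and $C\le1$, we have
$\Pr\{C\ge x\}\ge1/(k+1)$, as required.

Now let $b<\infty$. We first show that
\begin{equation}\label{mom}
\Ex\,C^{p+2}\ge\frac{p+1}{p+d}\,\Ex\,C^p.
\end{equation}
Write $x^p=\sum_ic_{p,i}G_i(x)$, where $G_i$ are the Gegenbauer
polynomials for the weight $(1-x^2)^{(d-3)/2}$, with $G_i(1)=1$. They are
positive definite on the sphere \cite{Sch}, so $\Ex\,G_i(C)\ge0$. The
coefficient $c_{p,i}$ vanishes unless $p-i$ is even and nonnegative. In
that case Rodrigues' formula gives
\[
c_{p,i}=\kappa_i\frac{p!}{(p-i)!}\int_{-1}^1x^{p-i}(1-x^2)^{i+(d-3)/2}\,dx,
\]
with $\kappa_i>0$ independent of $p$. Consequently,
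\[
\frac{c_{p+2,i}}{c_{p,i}}=\frac{(p+1)(p+2)}{(p+2-i)(p+d+i)}\ge\frac{p+1}{p+d},
\]
and \eqref{mom} follows.

Let $m$ be the least nonnegative even integer with
$(m+1)/(m+d)\ge\chi_0^2$. Then $m/k\to b\chi_0^2/(1-\chi_0^2)=\mu$. Put
$M=\Ex\,C^m$. Iterating \eqref{mom} from $p=0$ gives
\[
\frac1k\ln M\ge\frac12\int_0^\mu\ln\frac x{x+b}\,dx-o(1)
=\mu\ln\chi_0-\beta_0-o(1).
\]

Let $l$ be even, with $l\to\infty$ and $l=o(k)$, and let $p=m+l-1$. By
\eqref{mom}, $\Ex\,C^{p+1}\ge\chi_0^lM$. Since $p$ is odd,
$x^p+x^{p+1}\le2(x_+)^p$ on $[-1,1]$. Thus
$\Ex(C_+)^p\ge\frac12\chi_0^lM$.

Define $x_0>0$ by $x_0^{l-1}=\chi_0^l/4$, so that $x_0\to\chi_0$. The
values $C\le x_0$ contribute at most $x_0^{l-1}M=\frac14\chi_0^lM$ to
$\Ex(C_+)^p$. Divide $[x_0,1]$ into $k$ equal intervals. One of them, say
$[x,x']$, contributes at least $\chi_0^lM/(4k)$, and so
\[
\Pr\{C\ge x\}\ge\frac{\chi_0^lM}{4k(x')^p}.
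\]
Along a subsequence, $x$ and $x'$ tend to some $\chi\in[\chi_0,1]$. The
right side is then at least $e^{-k(\beta+o(1))}$, where
$\beta=\beta_0+\mu\ln(\chi/\chi_0)\le\beta_*$. Finally,
$\mu\ln(\chi/\chi_0)\le\frac A4(\chi-\chi_0)$, which gives
$\frac A4(1-\chi)+\beta\le E_0$. \qed

\section{Proof of Lemma \ref{calc}}\label{appC}

If $b=\infty$, the left side has derivative $2\gamma(A-R/(1-\gamma)^3)$.
This is nonnegative because $R\le A/8$, and the value at $\gamma=1/2$ is
$E_0-R$.

Let $b<\infty$. Put
\[
w_1=\frac a{4b}\le w_0=\frac{A(1-\chi_0)}{4b}=\frac{\chi_0}{1+\chi_0}<\frac12,
\qquad x=\min\Big\{R-\beta,\,-\frac b2\ln(1-w_1)\Big\},
\]
and let $w=1-e^{-2x/b}\in[0,w_1]$. The left side in the lemma is at most
$\Phi(\gamma)=\gamma^2a-\psi(\gamma^2/(1-\gamma)^2,x)$. We have
\[
\Phi'(\gamma)=2\gamma a-\frac{b\gamma w}{(1-\gamma)\big[(1-\gamma)^2(1-w)+\gamma^2w\big]}.
\]
Since $\gamma\le1/2$ and $w\le1/2$, the denominator is at least $1/8$.
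Hence $\Phi'(\gamma)\ge2\gamma(a-4bw)\ge0$, and
$\Phi(\gamma)\le\Phi(1/2)=a/4-x$.

If $x=R-\beta$, then $a/4-x\le E_0-R$ by Lemma~\ref{close}. Otherwise,
since $w+\frac12\ln(1-w)$ increases on $[0,1/2]$,
\[
\frac a4-x=b\Big[w_1+\frac12\ln(1-w_1)\Big]
\le b\Big[w_0+\frac12\ln(1-w_0)\Big]=E_0-R_{cr}\le E_0-R.
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{ABL} A.~Ashikhmin, A.~Barg, and S.~Litsyn, ``A new upper bound on
the reliability function of the Gaussian channel,'' \emph{IEEE Trans.
Inform. Theory}, vol.~46, 2000.

\bibitem{BM} A.~Barg and A.~McGregor, ``Distance distribution of binary
codes and the error probability of decoding,'' \emph{IEEE Trans. Inform.
Theory}, vol.~51, 2005.

\bibitem{Bor} C.~Borell, ``Positivity improving operators and
hypercontractivity,'' \emph{Math. Z.}, vol.~180, 1982.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart,
\emph{Concentration Inequalities}, Oxford University Press, 2013.

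\bibitem{Bur} M.~V.~Burnashev, ``Code spectrum and the reliability
function: Gaussian channel,'' \emph{Probl. Inform. Transm.}, vol.~43, 2007.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information
Theory}, Wiley, 1991.

\bibitem{Cs80} I.~Csisz\'ar, ``Joint source-channel error exponent,''
\emph{Probl. Contr. Inform. Theory}, vol.~9, 1980.

\bibitem{Cs82} I.~Csisz\'ar, ``On the error exponent of source-channel
transmission with a distortion threshold,'' \emph{IEEE Trans. Inform.
Theory}, vol.~28, 1982.

\bibitem{Gal} R.~G.~Gallager, \emph{Information Theory and Reliable
Communication}, Wiley, 1968, Chapters 7 and 8.

\bibitem{GRV} M.~Gastpar, B.~Rimoldi, and M.~Vetterli, ``To code, or not
to code: lossy source-channel communication revisited,'' \emph{IEEE Trans.
Inform. Theory}, vol.~49, 2003.

\bibitem{Goblick} T.~J.~Goblick, ``Theoretical limitations on the
transmission of data from analog sources,'' \emph{IEEE Trans. Inform.
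Theory}, vol.~11, 1965.

\bibitem{KW} Y.~Kochman and G.~W.~Wornell, ``On uncoded transmission and
blocklength,'' \emph{Proc. IEEE Inform. Theory Workshop}, pp.~15--19, 2012.

\bibitem{KPV} V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Joint
source-channel coding with feedback,'' \emph{IEEE Trans. Inform. Theory},
vol.~63, 2017.

\bibitem{KV} V.~Kostina and S.~Verd\'u, ``Lossy joint source-channel
coding in the finite blocklength regime,'' \emph{IEEE Trans. Inform.
Theory}, vol.~59, 2013.

\bibitem{MORSS} E.~Mossel, R.~O'Donnell, O.~Regev, J.~E.~Steif, and
B.~Sudakov, ``Non-interactive correlation distillation, inhomogeneous
Markov chains, and the reverse Bonami--Beckner inequality,'' \emph{Israel
J. Math.}, vol.~154, 2006.

\bibitem{Pol} Y.~Polyanskiy, ``On metric properties of maps between
Hamming spaces and related graph homomorphisms,'' \emph{J. Combin. Theory
Ser. A}, vol.~145, 2017.

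\bibitem{Sch} I.~J.~Schoenberg, ``Positive definite functions on
spheres,'' \emph{Duke Math. J.}, vol.~9, 1942.

\bibitem{Sh59} C.~E.~Shannon, ``Probability of error for optimal codes in
a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, 1959.

\bibitem{SGB} C.~E.~Shannon, R.~G.~Gallager, and E.~R.~Berlekamp, ``Lower
bounds to error probability for coding on discrete memoryless channels, I
and II,'' \emph{Inform. Control}, vol.~10, 1967.

\bibitem{Sid} V.~M.~Sidel'nikov, ``New bounds for densest packing of
spheres in $n$-dimensional Euclidean space,'' \emph{Math. USSR-Sb.},
vol.~24, 1974.

\bibitem{Wyner} A.~D.~Wyner, ``Random packings and coverings of the unit
$n$-sphere,'' \emph{Bell Syst. Tech. J.}, vol.~46, 1967.

\bibitem{ZAC06} Y.~Zhong, F.~Alajaji, and L.~L.~Campbell, ``On the joint
source-channel coding error exponent for discrete memoryless systems:
computation and comparison with separate coding,'' arXiv:cs/0601006, 2006.

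\bibitem{ZAC09} Y.~Zhong, F.~Alajaji, and L.~L.~Campbell, ``Joint
source-channel coding excess distortion exponent for some memoryless
continuous-alphabet systems,'' \emph{IEEE Trans. Inform. Theory}, vol.~55,
2009.
\end{thebibliography}
\end{document}
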